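# Pureness and strict comparison pass to multiplier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a σ-unital C\*-algebra is pure if and only if its multiplier algebra is pure. We deduce that if a simple σ-unital C\*-algebra has strict comparison by traces, then so does its multiplier algebra, with no assumption on the trace simplex or the scale. A commutative example shows that comparison alone does not pass to multiplier algebras.

## 1. Introduction

For a C\*-algebra $B$, let $T(B)$ be the cone of lower semicontinuous traces $B_+\to[0,\infty]$, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$. Write $I(b)$ and $\operatorname{her}(b)$ for the closed ideal and the hereditary subalgebra generated by $b$. Following [NR], $B$ has **strict comparison by traces** if $a,b\in(B\otimes\mathcal K)_+$ satisfy $a\precsim b$ whenever there is $\gamma<1$ with $d_\tau(a)\le\gamma d_\tau(b)$ for all $\tau\in T(B)$.

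In the Cuntz semigroup $\mathrm{Cu}(B)$, write $x<_sy$ if $(k+1)x\le ky$ for some $k$. The algebra $B$ is **pure** (Winter) if $\mathrm{Cu}(B)$ is

- *almost unperforated*: $x<_sy$ implies $x\le y$; and
- *almost divisible*: for $x'\ll x$ and $k\ge1$ there is $y$ with $ky\le x$ and $x'\le(k+1)y$.

For simple $A$, let $\mathcal T(A)$ be the compact simplex of densely finite traces in $T(A)$, normalized on a fixed element of the Pedersen ideal. These traces extend normally to $M(A)$. Kaftal, Ng and Zhang work with the following hypothesis.

> **(W)** $\mathcal T(A)\ne\emptyset$, and $a,b\in A_+$ satisfy $a\precsim b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in\mathcal T(A)$ with $d_\tau(b)<\infty$.

### Previous results

1. Kaftal, Ng and Zhang [KNZ1, Theorem 6.6] treat simple σ-unital $A$ with (W) and with finitely many extremal traces or, more generally, quasicontinuous scale. They prove that $a,b\in M(A)_+$ satisfy $a\precsim b$ if $a\in I(b)$ and condition (i) of Theorem B below holds.
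2. In [KNZ2] they show that this conclusion is equivalent to quasicontinuity of the scale, and to pure infiniteness of $M(A)/A$. They assume there that $\mathcal T(A)$ is metrizable and that $A$ is projection-surjective and projection-injective. So for general scales the traces of $A$ alone do not suffice.
3. Farah and Szabó [FS] prove that $M(A)$ is separably $\mathcal Z$-stable, hence pure, if $A$ is σ-unital and separably $\mathcal Z$-stable.
4. Perera, Thiel and Vilalta [PTV] combine [KNZ1] with their extension theorem to show that $M(C_r^*(\mathbb F_n)\otimes\mathcal K)$ is pure.

### New results

**Theorem A.** *A σ-unital C\*-algebra $A$ is pure if and only if $M(A)$ is pure. If $A$ is pure and has strict comparison by traces, then $M(A)$ has strict comparison by traces.*

**Theorem B.** *Let $A$ be simple and σ-unital, and assume (W).*

1. *$M(A)$ has strict comparison by traces, and it is pure unless $A$ is elementary.*
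2. *Let $a,b\in M(A)_+$ with $a\in I(b)$. Then $a\precsim b$ provided that*
   - *(i) $d_\tau(a)<d_\tau(b)$ for all $\tau\in\mathcal T(A)$ with $d_\tau(b)<\infty$, and*
   - *(ii) $d_\sigma(a)<d_\sigma(b)$ for all $\sigma\in T(M(A)/A)$ with $0<d_\sigma(b)<\infty$.*
3. *Condition (ii) can be omitted for all $a,b$ if and only if every trace in $T(M(A)/A)$ takes only the values $0$ and $\infty$.*

**Theorem C.** *There is a separable commutative C\*-algebra $A$ with strict comparison by traces such that $\mathrm{Cu}(M(A))$ is not almost unperforated.*

Theorem B removes the hypothesis on the traces from the main theorem of [KNZ1]. Under that hypothesis, (ii) is vacuous by [KNZ1] and part (3), so part (2) becomes their statement. Theorem A contains the pureness conclusions of [FS] and [PTV], and its hypothesis is necessary. We also show that almost unperforation does not pass to extensions, which answers a question raised in [PTV].

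**Examples covered by none of (1)–(4).** The algebra $C([0,1])\otimes C_r^*(\mathbb F_2)\otimes\mathcal K$ is pure [SV], but is neither simple nor $\mathcal Z$-stable.

For a simple example, let $N=L(\mathbb F_\infty)$, whose nonzero corners are all isomorphic [Ra]. Take strictly increasing nonzero projections $p_n\uparrow1$ and isomorphisms $\theta_n$ from $p_nNp_n$ onto the corner of $p_{n+1}-p_n$. Take a dense sequence $(x_n)$ in the Cantor set $X$, and form the Goodearl-type limit
$$B=\varinjlim\big(C(X,p_nNp_n),\ f\mapsto f+\theta_n(f(x_n))\big).$$
It is simple and unital. It has strict comparison by traces, being locally approximated by finite sums of II₁ factors. Strong limits of evaluations at $x\in X$ give homomorphisms $B\to N$ with weakly dense range, and these induce distinct extremal traces. So the scale of $B\otimes\mathcal K$ is not quasicontinuous. Since $N$ is not McDuff, $B\otimes\mathcal K$ is not separably $\mathcal Z$-stable either.

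**Method.** Section 4 shows that $M(A)$ is, locally over a circle, a product of hereditary subalgebras of $A$. This repackages the tridiagonal approximations of Elliott, Zhang and [KNZ1]. The main difficulty is to cut the circle without losing fullness, and this is done by the perturbation result, Theorem 3.2. For purely infinite algebras that result is related to the recent theorem that pure infiniteness implies strong pure infiniteness [OAI]. We do not use [OAI], and we claim no novelty in the purely infinite case. Section 6 uses a rank approximation of Thiel [Th].

## 2. Preliminaries

See [GP] and [APTV, §2] for Cuntz semigroups. We use Rørdam's lemma freely: if $a\precsim b$ and $\varepsilon>0$, then $(a-\varepsilon)_+\precsim(b-\delta)_+$ for some $\delta>0$, and $(a-\varepsilon)_+=\xi^*\xi$ for some $\xi$ with $\xi\xi^*\in\operatorname{her}(b)$. Every Cuntz semigroup has the following properties.

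- **(O5)** If $x'\ll x\le y$, there is $r$ with $x'+r\le y\le x+r$. If $2x\le y$, one can also arrange $y\le2r$.
- **(O6)** If $x'\ll x\le y_1+\dots+y_n$, there are $z_i'\ll z_i\le x,y_i$ with $x'\le\sum z_i'$.
- **(O7)** If $x_i'\ll x_i\le y$ for $i=1,\dots,n$, there is $z$ with $x_i'\ll z\le y$ and $z\le\sum x_i$.

Pureness passes to hereditary subalgebras, quotients and matrix algebras. We use this case of [APTV, Theorem 5.7].

**Dimension reduction.** *A C\*-algebra is pure if its Cuntz semigroup satisfies both of the following.*

- *1-comparison: if $x<_sy_0$ and $x<_sy_1$, then $x\le y_0+y_1$.*
- *There is $L\in\mathbb N$ such that for all $x'\ll x$ and $k\ge1$ there is $y$ with $ky\le x$ and $x'\le L(k+1)y$.*

We also use two facts from [ERS, §§3–4]. First, if $\rho$ is any $[0,\infty]$-valued trace, then $c\mapsto\sup_{\delta>0}\rho((c-\delta)_+)$ is a lower semicontinuous trace. Second, $T(B)$ is compact, and the limit $\tau$ of a family $(\tau_j)$ along an ultrafilter $\omega$ satisfies
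$$d_\tau(c)=\sup_{\delta>0}\lim_{j\to\omega}d_{\tau_j}((c-\delta)_+).\tag{2.1}$$

Given a filter on an index set, the *reduced product* of C\*-algebras $B_i$ is $\prod B_i$ modulo the families tending to $0$ along the filter. "Almost all" refers to the filter.

**Lemma 2.1.** *Let $D$ be a reduced product of algebras $B_i$.*

*(a) Let $a,b\in(D\otimes\mathcal K)_+$ have positive lifts $(a_i),(b_i)$. Then $a\precsim b$ if and only if for every $\varepsilon>0$ there is $\delta>0$ with $(a_i-\varepsilon)_+\precsim(b_i-\delta)_+$ for almost all $i$.*

*(b) If the $B_i$ are hereditary subalgebras of $A$, then each of almost unperforation, almost divisibility and strict comparison by traces passes from $A$ to $D$.*

*Proof.* (a) If $a\precsim b$, then $\|a-r^*(b-\delta)_+r\|<\varepsilon$ for some $r,\delta$, and this inequality holds in almost all coordinates. Conversely, by [KNZ1, Lemma 2.2], the condition gives $(a_i-2\varepsilon)_+=r_i^*b_ir_i$ with $(r_i)$ bounded. So $(a-2\varepsilon)_+\precsim b$ in the reduced product of the $B_i\otimes\mathcal K$, in which $D\otimes\mathcal K$ is hereditary.

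(b) Almost unperforation is immediate from (a).

For divisibility, fix $a,\varepsilon,k$. Choose $y_i'\ll y_i$ in $\mathrm{Cu}(A)$ with $ky_i\le[(a_i-\varepsilon)_+]$ and $[(a_i-2\varepsilon)_+]\le(k+1)y_i'$. Choose positive contractions $c_i\in\operatorname{her}((a_i-\varepsilon)_+)$ with $y_i'\le[(c_i-\frac12)_+]$ and $[c_i]\le y_i$. They define $c\in\operatorname{her}(a)$, and (a) gives $k[c]\le[a]$ and $[(a-2\varepsilon)_+]\le(k+1)[c]$.

Finally, suppose $d_\tau(a)\le\gamma d_\tau(b)$ on $T(D)$, and fix $\gamma<\gamma'<1$ and $\varepsilon>0$. By (a), it suffices to find $\delta>0$ and a set $S$ in the filter such that
$$d_\tau((a_i-\varepsilon)_+)\le\gamma'd_\tau((b_i-\delta)_+)\qquad(i\in S,\ \tau\in T(A)).$$
If there are none, then for each $(S,\delta)$ there are $i\in S$ and, after rescaling, $\tau\in T(A)$ with
$$\gamma'd_\tau((b_i-\delta)_+)\le1\le d_\tau((a_i-\varepsilon)_+).$$
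Regard these as traces on $\prod B_i$, and take their limit along a cofinal ultrafilter on the pairs $(S,\delta)$. By (2.1), the limit vanishes on null families. It defines $\tau\in T(D)$ with $\gamma'd_\tau(b)\le1\le d_\tau(a)$, a contradiction. ∎

## 3. A perturbation theorem for pure algebras

For $x\in B$, let $\operatorname{supp}x=\{\pi:\pi(x)\ne0\}$, an open subset of the spectrum $\hat B$. Supports of Cuntz classes are defined in the same way. The sets $\{\pi:\|\pi(x)\|\ge\delta\}$, $\delta>0$, are compact. If $C\subseteq\operatorname{supp}x$ is compact, then $\inf_{\pi\in C}\|\pi(x)\|>0$.

Call a contraction $x$ *normalized on $C$* if $\|\pi(x)\|=1$ for all $\pi\in C$.

**Lemma 3.1.** *Let $B$ be pure, let $a,b\in B_+$, and let $C\subseteq\operatorname{supp}a\cap\operatorname{supp}b$ be compact. There are elements, each normalized on $C$, as follows:*

*(a) $\kappa\in\overline{aBb}$;*

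*(b) $g\in\operatorname{her}(a)_+$ with $2[g]\le[b]$;*

*(c) $v\in\operatorname{her}(a)$ with $v^2=0$.*

*Proof.* By compactness there are a positive $c\in I(a)\cap I(b)$ and $\delta>0$ with $C\subseteq\operatorname{supp}(c-2\delta)_+$. For some $n$ we have $[(c-\delta)_+]\le n[a],n[b]$. Almost divisibility gives $y$ with $2(n+1)y\le[(c-\delta)_+]$ and $C\subseteq\operatorname{supp}y$. Then $2y\le[a],[b]$ by almost unperforation.

Let $c'$ be a small cut-down of a representative of $y$, so that still $C\subseteq\operatorname{supp}c'$. Rørdam's lemma gives $\xi_1,\xi_2,\zeta$ with
$$\xi_i^*\xi_j=\delta_{ij}c',\quad \zeta^*\zeta=c',\quad \xi_i\xi_i^*\in\operatorname{her}(a),\quad \zeta\zeta^*\in\operatorname{her}(b).$$
Take $\kappa=\xi_1\zeta^*$, $g=\xi_1\xi_1^*$ and $v=\xi_1\xi_2^*$. To normalize each of these, replace $x$ by $x\max(t,|x|)^{-1}$ for small $t>0$. ∎

**Theorem 3.2.** *Let $B$ be pure, $a,b\in B_+$, $z\in M(B)$ and $\eta>0$. Let $C\subseteq\operatorname{supp}a\cap\operatorname{supp}b$ be compact. Then there is $w\in\overline{aBb}$ with $\|w\|\le2\eta$ and $C\subseteq\operatorname{supp}\big(a(z+w)b\big)$.*

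*Proof.* We perturb $z$ in two orthogonal rows. The first perturbation works away from a closed set. The corresponding quotient contains a projection, which makes the second perturbation possible there.

By Lemma 3.1(c), take a square-zero $v_0\in\operatorname{her}(a)$ normalized on $C$. Put $a_1=v_0^*v_0$ and $a_2=v_0v_0^*$, so that $a_1a_2=0$. Put
$$e=(a_1-\tfrac34)_+,\qquad f=(a_1-\tfrac12)_+,\qquad d=\min(1,2a_1).$$
Take $\kappa\in\overline{eBb}$ normalized on $C$. Put $\beta=(\kappa^*\kappa-\frac12)_+$ and $b_0=\min(1,2\kappa^*\kappa)$. Then $df=f$, $\beta b_0=\beta$, $C\subseteq\operatorname{supp}\beta$, and $b_0\in\operatorname{her}(b)\cap I(e)$.

**Step 1: the first row.** Let $x=dzb_0\in I(e)$ and $L=\{\pi:\|\pi(x)\|\ge\eta\}$. Lemma 3.1(b) gives $g\in\operatorname{her}(xx^*)_+$ with $2[g]\le[e]$ and $L\subseteq\operatorname{supp}g=\operatorname{supp}(gx)$. Choose $\theta>0$ with $\|\pi(gx)\|>\eta\theta$ on $L$. Put
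$$y=f(\theta^2-g^2)f,\qquad \alpha=fy_+f.$$
Since $(fy_+)^*(\theta^2-g^2)(fy_+)=y_+^3\ge0$, we have $\|g\xi\|\le\theta\|\xi\|$ for all $\xi\in\overline{\alpha B}$. We claim:

> $(*)$ For every compact $C'\subseteq C\cap\operatorname{supp}\alpha$ there is $w_1\in\overline{a_1Bb}$ with $\|w_1\|\le\eta$ and $C'\subseteq\operatorname{supp}(a_1(z+w_1)b)$.

Take $\kappa_1\in\overline{\alpha B\beta}$ normalized on $C'$, and let $w_1=\eta\kappa_1$. Then $d(z+w_1)b_0=x+w_1$. If $\pi\in C'\setminus L$, then $\|\pi(x)\|<\eta=\|\pi(w_1)\|$. If $\pi\in L$, then $\|\pi(gx)\|>\eta\theta\ge\|gw_1\|$. In both cases $\pi(x+w_1)\ne0$. As $d\in\operatorname{her}(a_1)$ and $b_0\in\operatorname{her}(b)$, this proves $(*)$.

**Step 2: a projection in the quotient.** In Steps 2 and 3 we work in the pure algebra $\bar B=B/I(\alpha)$, keeping the same letters for images. Let $C_0=C\setminus\operatorname{supp}\alpha$, a compact subset of its spectrum.

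In $\bar B$ we have $y_+=0$, so $\theta^2f^2\le fg^2f$. Hence $2[f]\le2[g]\le[e]$. Let $f'=\psi(a_1)$, where $\psi:[0,1]\to[0,1]$ is continuous, $0$ on $[0,\frac23]$ and $1$ on $[\frac34,1]$. Rørdam's lemma and functional calculus give $\xi_1,\xi_2\in\overline{e\bar B}$ with $\xi_i^*\xi_j=\delta_{ij}f'$. Note that $f'\xi_i=\xi_i$.

Thus $\xi_1$ is a scaling element, as in [BC], and $s=\xi_1+(1-f')^{1/2}$ is an isometry. The projection $1-ss^*$ lies in $\operatorname{her}(a_1)$. Since $s^*\xi_2=0$, it fixes $\xi_2$, so its support contains $C_0$. Conjugating by the polar part of $v_0$ gives a projection $r\in\operatorname{her}(a_2)$ with $C_0\subseteq\operatorname{supp}r$.

**Step 3: the second row.** Let $x_2=rzb_0$ and $L_2=\{\pi:\|\pi(x_2)\|\ge\eta\}$. Take a square-zero $v\in\operatorname{her}(x_2x_2^*)$ normalized on $L_2$. Put $p=(v^*v-\frac12)_+$ and $q=\min(1,2v^*v)$. Then $q\le r$, $p(r-q)=0$ and $qv=0$.

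If $\pi(r-q)=0$, then $\pi(v)=\pi(qv)=0$, and so $\pi(r)=\pi(q)=0$. Hence $C_0\subseteq\operatorname{supp}(r-q)$. Take $\kappa_2\in\overline{(r-q)\bar B\beta}$ normalized on $C_0$, and let $w_2=\eta\kappa_2$. Then $r(z+w_2)b_0=x_2+w_2$. This is nonzero on $C_0\setminus L_2$ by comparing norms. It is nonzero on $L_2$ because $p(x_2+w_2)=px_2$ is nonzero there.

**Step 4.** Lift $w_2$ to an element of $\overline{a_2Bb}$ of norm at most $\eta$. The set
$$C'=C\setminus\operatorname{supp}(a_2(z+w_2)b)$$
is compact, and it lies in $\operatorname{supp}\alpha$ by Step 3. Take $w_1$ from $(*)$ and put $w=w_1+w_2$. Then $a_i(z+w)b=a_i(z+w_i)b$ for $i=1,2$. At each point of $C$ one of these two elements is nonzero. Since $a_i\in\operatorname{her}(a)$, so is $a(z+w)b$. ∎

**Corollary 3.3.** *Let $B$ be pure, $h=h^*\in M(B)$, $C\subseteq\hat B$ compact and $\eta>0$. There is $k=k^*\in B$ with $\|k\|<\eta$ and $\pi(h+k)\ne0$ for all $\pi\in C$.*

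*Proof.* Lemma 3.1(c) gives orthogonal $a,b\in B_+$ whose supports contain $C$. Take $w$ from Theorem 3.2 for $z=h$, with $\|w\|<\eta/2$, and let $k=w+w^*$. Then $a(h+k)b=a(h+w)b$. ∎

## 4. Localization over the circle

Let $A$ be σ-unital and $M=M(A)$. Let $\Lambda$ be the directed set of pairs $(F,\delta)$, where $F=F^*\subseteq M$ is finite and $\delta>0$. Let $M_\infty$ be the reduced power of $M$ along the tails of $\Lambda$. An *arc* means an open arc of $\mathbb T$ of length less than $2\pi$.

**Lemma 4.1.** *There are a unitary $u\in M_\infty$ commuting with $M$ and, for each arc $U$, a C\*-subalgebra $D_U\subseteq M_\infty$ such that:*

*(a) $D_U$ is a reduced product of hereditary subalgebras of $A$;*

*(b) $D_U\subseteq D_V$ if $U\subseteq V$;*

*(c) $f(u)x\in D_U$ for $f\in C_0(U)$ and $x\in M$.*

*Proof.* Let $e\in A$ be a strictly positive contraction, and fix $\lambda=(F,\delta)$. We work in $A^{**}$. For $c\in A$ we have $\|c\chi_{(0,t]}(e)\|\to0$ as $t\to0$. So we can choose inductively $1=t_0>t_1>\cdots\to0$ such that the projections $P_j=\chi_{(t_{j+1},t_j]}(e)$ satisfy
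$$\|P_j\,x\,\chi_{(0,t_{j+2}]}(e)\|\le2^{-j-2}\delta\qquad(x\in F,\ j\ge0).$$
Each $x\in F$ is then within $\delta$ of $x_0=\sum_{|i-j|\le1}P_ixP_j$.

Let $\vartheta:(0,1]\to[0,\infty)$ be piecewise linear with $\vartheta(t_j)=j\delta$. For bounded continuous $g$ on $\mathbb R$, put $\tilde g=(g\circ\vartheta)(e)\in M$. This lies in $A$ if $g$ has bounded support. Let $u_\lambda=\tilde g$ for $g(t)=\exp(2\pi it)$. It is within $2\pi\delta$ of $\sum_j\exp(2\pi ij\delta)P_j$, so
$$\|[u_\lambda,x]\|\le2\delta+8\pi\delta\|x\|\qquad(x\in F).$$
Hence $u=(u_\lambda)$ commutes with $M$.

Let $U_n$, $n\in\mathbb Z$, be the components of the preimage of $U$ in $\mathbb R$. Let $B_{\lambda,n}$ be the hereditary subalgebra of $A$ generated by $\{\tilde g:g\in C_0(U_n)\}$. For fixed $\lambda$ these algebras are mutually orthogonal, and bounded families in them have strictly convergent sums. Thus $\prod_nB_{\lambda,n}\subseteq M$. Let $D_U$ be the image of $\prod_\lambda\prod_nB_{\lambda,n}$ in $M_\infty$. Then (a) and (b) hold.

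For $f\in C_0(U)_+$, write $f(u_\lambda)=\sum_n\tilde g_n$ with $g_n\in C_0(U_n)$. Once the gaps between the $U_n$ exceed $2\delta$, we have $\tilde g_nx_0\tilde g_m=0$ for $n\ne m$. Hence
$$\Big\|f(u_\lambda)xf(u_\lambda)-\sum_n\tilde g_nx\tilde g_n\Big\|\le2\delta\|f\|^2\qquad(x\in F).$$
So $f^2(u)x\in D_U$, and (c) follows. ∎

By Lemma 2.1(a), $\mathrm{Cu}(M)\to\mathrm{Cu}(M_\infty)$ is an order embedding. For each arc $U$, fix a continuous $f_U:\mathbb T\to[0,1]$ that is nonzero exactly on $U$. For $x=[a]\in\mathrm{Cu}(M)$ put $x_U=[f_U(u)a]\in\mathrm{Cu}(D_U)$. The map $x\mapsto x_U$ is additive and order preserving. In $\mathrm{Cu}(M_\infty)$ we have
$$x\le x_U+x_V\ \text{ if }U\cup V=\mathbb T,\qquad \sum_jx_{V_j}\le x\ \text{ if the }V_j\text{ are disjoint}.\tag{4.1}$$

**Proposition 4.2.** *(a) If $\mathrm{Cu}(A)$ is almost unperforated, then $\mathrm{Cu}(M)$ has 1-comparison.*

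*(b) Suppose $A$ has strict comparison by traces. If $x,y\in\mathrm{Cu}(M)$ satisfy $d_\tau(x)\le\gamma d_\tau(y)$ on $T(M)$ for some $\gamma<1$, then $Nx\le(N+1)y$ for all $N\ge1$.*

*Proof.* (a) Let $x<_sy_0,y_1$, and cover $\mathbb T$ by arcs $U_0,U_1$. Lemma 2.1(b) gives $x_{U_j}\le(y_j)_{U_j}$. Now apply (4.1).

(b) For $\sigma\in T(D_U)$, the formula $\tau(c)=\sup_n\sigma(f_U(u)^{1/n}c)$ defines $\tau\in T(M)$ with $d_\tau(x)=d_\sigma(x_U)$, and likewise for $y$. By Lemma 2.1(b), $x_U\le y_U$ for every arc $U$. Take disjoint arcs $V_1,\dots,V_N$ and arcs $U_j$ with $U_j\cup V_j=\mathbb T$. Then
$$Nx\le\sum_j(x_{U_j}+x_{V_j})\le\sum_jy_{U_j}+\sum_jy_{V_j}\le Ny+y.\qquad∎$$

We also need a way to bring divisors back from $M_\infty$ to $M$.

**Lemma 4.3.** *Let $x'\ll x''\le x$ in $\mathrm{Cu}(M)$. Suppose $z_0,z_1\in\mathrm{Cu}(M_\infty)$ satisfy $kz_j\le x$ and $x''\le m(z_0+z_1)$. Then there are $y_j'\ll y_j$ in $\mathrm{Cu}(M)$ with $ky_j\le x$ and $x'\le m(y_0'+y_1')$. If $z_1=0$, we may take $y_1=0$.*

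*Proof.* Write $x''=[a]$ and $z_j=[c_j]$, and choose $\varepsilon>0$ with $x'\ll[(a-\varepsilon)_+]$. By Lemma 2.1(a), for small $\delta$ and large $\lambda$, the classes $y_j=[(c_{j,\lambda}-\delta)_+]$ satisfy $ky_j\le x$ and $[(a-\varepsilon)_+]\le m(y_0+y_1)$. Take $y_j'\ll y_j$ large enough. ∎

## 5. Proof of Theorem A

Pureness passes to ideals, so one implication is clear. Assume that $A$ is σ-unital and pure.

**Lemma 5.1.** *For $x'\ll x$ in $\mathrm{Cu}(M)$ and $k\ge1$, there are $y_j'\ll y_j$ $(j=0,1)$ with $ky_j\le x$ and $x'\le(k+1)(y_0'+y_1')$.*

*Proof.* Take $x'\ll x''\ll x$ and arcs $U_0,U_1$ covering $\mathbb T$. By (4.1) there are $p_j\ll x_{U_j}$ in $\mathrm{Cu}(D_{U_j})$ with $x''\le p_0+p_1$. As $D_{U_j}$ is pure, there are $z_j$ with $kz_j\le x_{U_j}$ and $p_j\le(k+1)z_j$. Apply Lemma 4.3. ∎

The next lemma is the Global Glimm Property for $M$. It is here that we cut the circle.

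**Lemma 5.2.** *For $x'\ll x$ in $\mathrm{Cu}(M)$, there are $c'\ll c$ and $n\ge1$ with $2c\le x$ and $x'\le nc'$.*

*Proof.* After replacing $A$ by a matrix algebra over $A$, we may choose a positive contraction $a\in M$ and $\varepsilon>0$ with $x'\ll[(a-2\varepsilon)_+]$ and $[a]\le x$.

Let $V_1,V_2$ be the two components of $\{\zeta\in\mathbb T:|\operatorname{Im}\zeta|<\frac12\}$. Put $a_j=f_{V_j}(u)a$, and let $B_j$ be the hereditary subalgebra of $D_{V_j}$ generated by $a_j$. The algebras $B_1,B_2$ are pure and mutually orthogonal.

Let $E_0=C^*(1,u,a)$, which is commutative. For $b\in E_0$, Lemma 4.1(c) gives $ba_j=a_j^{1/3}(ba_j^{1/3})a_j^{1/3}\in B_j$. So $E_0B_j\subseteq B_j$, and $E=E_0+B_1+B_2$ is a C\*-algebra with ideals $B_1,B_2$.

Put $h=(\operatorname{Im}u)a$. Let $\mu>0$ be the minimum of $f_{V_1}+f_{V_2}$ on $\{|\operatorname{Im}\zeta|\le\frac14\}$, and let
$$C_j=\{\pi\in\hat B_j:\|\pi(a_j)\|\ge\mu\varepsilon\}.$$
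Corollary 3.3 gives self-adjoint $k_j\in B_j$ with $\|k_j\|<\varepsilon/4$ and $\pi(h+k_j)\ne0$ on $C_j$. Put $H=h+k_1+k_2$.

We claim that $(a-\varepsilon)_+$ lies in the closed ideal of $E$ generated by $H$. Let $\pi$ be an irreducible representation of $E$ with $\pi((a-\varepsilon)_+)\ne0$. The joint spectrum of $(\pi(u),\pi(a))$ contains a point $(\zeta,t)$ with $t>\varepsilon$.

- If $|\operatorname{Im}\zeta|>\frac14$, then $\|\pi(h)\|>\varepsilon/4>\|k_1+k_2\|$, so $\pi(H)\ne0$.
- Otherwise $\|\pi(a_j)\|\ge\mu\varepsilon$ for some $j$. Then $\pi$ restricts to a point of $C_j$ and annihilates the other ideal. So $\pi(H)=\pi(h+k_j)\ne0$.

This proves the claim. Hence, for some $m$ and $\delta>0$,
$$[(a-2\varepsilon)_+]\le m\big([(H_+-\delta)_+]+[(H_--\delta)_+]\big)\quad\text{in }\mathrm{Cu}(M_\infty).$$
The elements $H_+$ and $H_-$ are orthogonal and lie in $\overline{aM_\infty a}$, so $[H_+]+[H_-]\le[a]$.

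Consider the arcs $U_\pm=\{\zeta:\pm\operatorname{Im}\zeta>-\frac12\}$. We have $h_\pm=(\operatorname{Im}u)_\pm a\in D_{U_\pm}$. Since $H-h$ lies in the ideal $B_1+B_2$ of $E$, we also have $H_\pm-h_\pm\in B_1+B_2\subseteq D_{U_\pm}$. Therefore $H_\pm$ lies in the pure algebra $D_{U_\pm}$.

Choose $z_\pm$ with $2z_\pm\le[H_\pm]$ and $[(H_\pm-\delta)_+]\le3z_\pm$. Then $z=z_++z_-$ satisfies $2z\le x$ and $[(a-2\varepsilon)_+]\le3mz$. Apply Lemma 4.3. ∎

Next we replace $n$ by a universal constant.

**Lemma 5.3.** *For $x'\ll x$ in $\mathrm{Cu}(M)$, there are $P,Q$ with $P+Q\le x$, $x'\le20P$ and $x'\le20Q$.*

*Proof.* Take $x'\ll x_1\ll x$. Lemma 5.2 gives $c'\ll c$ and $n$ with $2c\le x$ and $x_1\le nc'$. By (O5) there is $d$ with $c'+d\le x\le2d$. Applying (O6) to $x'\ll x_1\le d+d$, and then (O7), we get $r'\ll r$ with
$$x'\le2r',\qquad r\le d,\qquad r\le2x_1\le2nc'.$$

Apply Lemma 5.1 to $r'\ll r$ with $k=4$, and then (O7) to $y_j'\ll y_j\le r$. We get $P\ll z\le r$ with $y_0',y_1'\le P$ and $z\le y_0+y_1$. Thus $4z\le2r$ and $x'\le2r'\le20P$.

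By (O5), choose $s$ with $P+s\le r\le z+s$, and put $Q=c'+s$. Then $P+Q\le c'+r\le x$. From $4r\le2r+4s$ we obtain by iteration
$$(2n+2)r\le2r+4ns\le4nQ.$$
So $r<_s2Q$. Proposition 4.2(a) gives $r\le4Q$, and hence $x'\le8Q$. ∎

**Proof of Theorem A.** Let $x'\ll x''\ll x$ in $\mathrm{Cu}(M)$ and $k\ge1$. Take $P,Q$ from Lemma 5.3 for $x''\ll x$. Lemma 5.1, applied to $x'\ll x''$ and $40k+1$, gives $y=y_0+y_1$ with
$$(40k+1)y\le2x''\le40P,\ 40Q\qquad\text{and}\qquad x'\le(40k+2)y.$$
Then $ky<_sP$ and $ky<_sQ$, so $ky\le P+Q\le x$ by Proposition 4.2(a). Also $x'\le40(k+1)y$. By dimension reduction, $M$ is pure.

Now suppose that $A$ also has strict comparison by traces, and let $d_\tau(x)\le\gamma d_\tau(y)$ on $T(M)$ with $\gamma<1$. Choose $k$ with $\gamma(k+1)<k$. Apply Proposition 4.2(b) to $(k+1)x$ and $ky$, with $N=k+1$:
$$(k+1)^2x\le k(k+2)y=\big((k+1)^2-1\big)y.$$
Thus $x<_sy$, and so $x\le y$. ∎

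## 6. Simple algebras

Hypothesis (W) compares only elements of $A$, not of $A\otimes\mathcal K$. We first show that this is enough. The implication from strict comparison by traces to pureness, and statement (R) below, are due to Thiel [Th].

**Proposition 6.1.** *A simple nonelementary C\*-algebra satisfying (W) has strict comparison by traces and is pure.*

*Proof.* For $x\in\mathrm{Cu}(A)$, let $\hat x(\tau)=d_\tau(x)$. This is a lower semicontinuous function on $\mathcal T(A)$, strictly positive if $x\ne0$. Let $\mathcal F$ be the set of functions $\tau\mapsto\tau(h)$, where $0\ne h\in(A\otimes\mathcal K)_+$ has a local unit. These functions are continuous and strictly positive. Inequalities between functions are pointwise.

We use two standard facts. If $x'\ll x\ne0$, functional calculus gives $f\in\mathcal F$ with $\hat x'\le f\le\hat x$. If $f$ is continuous and $f<\hat y$, compactness gives $y'\ll y$ with $f<\hat y'$. With Rørdam's lemma, these facts turn (W) into:

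> **(W′)** If $x,y\le[a]$ for some $a\in A_+$, and $\hat x<\hat y$, then $x\le y$.

We also need:

> **(R)** For $f\in\mathcal F$ and $0<s<t$, there are $w'\ll w$ with $sf<\hat w'\le\hat w<tf$.

To prove (R), let $h$ represent $f_0=\frac{s+t}2f$. By Glimm's lemma there is a nonzero $c\in A_+$ with $\sup_\tau d_\tau(c)$ as small as we like. By simplicity, $h$ is a finite sum $\sum r_i^*cr_i$. Then $h'=\sum c^{1/2}r_ir_i^*c^{1/2}\in\operatorname{her}(c)$ also represents $f_0$. The class $w=\sum_{j\ge0}[(h'-j)_+]$ satisfies $f_0\le\hat w\le f_0+\widehat{[c]}$. This gives (R).

Fix nonzero orthogonal $e_1,e_2\in\operatorname{Ped}(A)_+$ and constants with $0<\rho<d_\tau(e_i)\le R$ on $\mathcal T(A)$. Call $x$ *small* if $\hat x\le\rho$.

**Step 1: every small $x$ satisfies $x\le[e_1]$.** By simplicity and taking suprema, we may assume $x\le n[e_1]$. We use induction on $n$. For $x'\ll x$, (O6) gives $x'\le x_1+x_2$ with small $x_1\le(n-1)[e_1]$ and small $x_2\le[e_1]$. Then $x_1\le[e_1]$ by induction, and $x_2\le[e_2]$ by (W′). Hence $x\le[e_1+e_2]$, and (W′) gives $x\le[e_1]$.

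**Step 2: for $n\ge1$ and $\gamma>0$ there is $\eta(n,\gamma)>0$ such that $w\le y$ whenever $y\le n[e_1]$, $\hat y>\gamma$ and $\hat w\le\eta(n,\gamma)$.** By (O6) there are at most $n$ nonzero classes $y_i\le y,[e_1]$ and functions $f_i\in\mathcal F$ with $f_i\le\hat y_i$ and $\sum f_i>\gamma$. Let $\theta=\min(\frac12,\frac\rho{2nR})$. By (R), choose $z_i'\ll z_i$ with $\theta f_i<\hat z_i'\le\hat z_i<2\theta f_i$.

Then $\sum z_i$ is small, and $z_i\le y_i$ by Step 1 and (W′). By (O7) there is a small $z\le y$ with $\hat z\ge\max_i\hat z_i'>\theta\gamma/n$. By Step 1 and (W′), we may take $\eta(n,\gamma)=\theta\gamma/n$.

**Step 3: if $y\le n[e_1]$, $\hat w_i\le\eta(n,\gamma)$ and $\sum_{i=1}^m\hat w_i+\gamma<\hat y$, then $\sum w_i\le y$.** We have $w_1\le y$ by Step 2. Given $w_1'\ll w_1$, choose $r$ with $w_1'+r\le y\le w_1+r$. By induction on $m$, $\sum_{i\ge2}w_i\le r$. Take the supremum over $w_1'$.

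**Step 4: if $\hat x$ is bounded, $x'\ll x$ and $\eta,\varepsilon>0$, there are finitely many $w_i$ with $\hat w_i\le\eta$, $x'\le\sum w_i$ and $\sum\hat w_i\le\hat x+\varepsilon$.** We use induction on an integer $m$ with $\hat x\le(\frac32)^m\eta$. The case $m=0$ is trivial. Decreasing $x$, we may assume $0\ne x\le n[e_1]$.

Take $x'\ll x''\ll x$ and $f\in\mathcal F$ with $\hat x''\le f\le\hat x$. Choose $0<\delta\le\frac14$ with $\delta f\le\varepsilon/2$. For $N\in\mathbb N$, (R) gives $w'\ll w$ with
$$(1-2\delta)f<N\hat w'\le N\hat w<(1-\delta)f.$$
For large $N$ we have $\hat w\le\eta$, and Step 3 with $\gamma=\delta\min f$ gives $Nw\le x$. Choose $r$ with $Nw'+r\le x\le Nw+r$. By (O6), $x'\le Nw+s'$ with $s'\ll s\le x'',r$.

Now $\hat s\le f$ and $\hat s+(1-2\delta)f\le\hat x$. Therefore $\hat s\le\frac23\hat x$ and $N\hat w+\hat s\le\hat x+\varepsilon/2$. Apply the induction hypothesis to $s'\ll s$ and $\varepsilon/2$.

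**Conclusion.** Suppose that $\hat x<\hat y$ wherever $\hat y$ is finite, and let $x'\ll x''\ll x$. By the two standard facts, there are $y'\ll y$ and $\gamma>0$ with $\hat x''+2\gamma<\hat y'$. Choose $n$ with $y'\le n[e_1]$. Apply Step 4 to $x'\ll x''$ with $\eta=\eta(n,\gamma)$ and $\varepsilon=\gamma$. Step 3 then gives $x'\le y'$. Hence $x\le y$, and $A$ has strict comparison by traces.

Finally, let $x'\ll x\ne0$, and take $f\in\mathcal F$ with $\hat x'\le f\le\hat x$. By (R) there is $w$ with $\frac f{k+1}<\hat w<\frac fk$. Then $kw\le x$ and $x'\le(k+1)w$. ∎

**Proof of Theorem B.** (1) If $A$ is elementary, then $M=B(H)$ with $H$ separable, where strict comparison by traces is standard. Otherwise apply Proposition 6.1 and Theorem A.

(2) We first show that
$$d_\rho(a)<d_\rho(b)\quad\text{for every }\rho\in T(M)\text{ with }0<d_\rho(b)<\infty.\tag{6.1}$$
Such a $\rho$ is finite on $b^{1/2}A_+b^{1/2}\ne0$. By simplicity it is finite on $\operatorname{Ped}(A)_+$. Let $\rho_0\le\rho$ be the normal extension of $\rho|_A$ to $M$. It is zero or a multiple of an element of $\mathcal T(A)$.

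Put $\rho_1(c)=\rho(c)-\rho_0(c)$ if $\rho(c)<\infty$, and $\rho_1(c)=\infty$ otherwise. This is a trace. Its regularization $\sigma(c)=\sup_\delta\rho_1((c-\delta)_+)$ vanishes on $A$, so $\sigma\in T(M/A)$. Also $\rho=\rho_0+\sigma$.

If either summand vanishes on $b$, then it vanishes on $a\in I(b)$. A summand that does not vanish on $b$ gives a strict inequality, by (i) or (ii). This proves (6.1).

Fix $\varepsilon>0$. We claim that there is $\gamma<1$ with $d_\rho((a-\varepsilon)_+)\le\gamma d_\rho(b)$ for all $\rho\in T(M)$. Otherwise, for $n\ge2$ there are $\rho_n$ with
$$d_{\rho_n}((a-\varepsilon)_+)>(1-\tfrac1n)\,d_{\rho_n}(b).$$
Since $a\in I(b)$, we can normalize so that $d_{\rho_n}(b)=1$. By (2.1), a limit $\rho$ satisfies $d_\rho(b)\le1\le d_\rho(a)$. Again $a\in I(b)$ forces $d_\rho(b)>0$, contradicting (6.1).

By part (1), $(a-\varepsilon)_+\precsim b$ for all $\varepsilon$. So $a\precsim b$.

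(3) If all corona traces are $\{0,\infty\}$-valued, then (ii) is vacuous. The converse is essentially in [KNZ2]; here is a short proof.

Suppose $0<\sigma(c)<\infty$ for a corona trace $\sigma$ and some $c\in M_+$. Then $A$ is nonelementary, so $M$ is pure. Take $a_0=(c-2\varepsilon)_+$ with $d_\sigma(a_0)>0$. Since $d_\sigma((c-\varepsilon)_+)<\infty$, almost divisibility gives $b_0\in M_+$ with $a_0\in I(b_0)$ and $d_\sigma(b_0)<d_\sigma(a_0)$.

Let $e\in A$ be strictly positive, and let $g_1,g_2\in A$ be positive contractions with $g_2g_1=g_1\ne0$. Put
$$b=b_0+e,\qquad a=(1-g_2)a_0(1-g_2).$$
Then $a\in I(b)$. Condition (i) holds because $d_\tau(a)+d_\tau(g_1)\le\tau(1)=d_\tau(b)$ on $\mathcal T(A)$. But $d_\sigma(a)>d_\sigma(b)$, so $a\not\precsim b$. ∎

## 7. Comparison alone does not pass to multiplier algebras

We use the following case of Michael's selection theorem [Mi, Theorem 1.2]. *If $Y$ is a compact metric space of dimension at most 4, then an open subset of $Y\times\mathbb R^N$ with nonempty 3-connected fibres has a continuous section.* Openness makes the fibres a lower semicontinuous, equi-locally contractible family of closed subsets of a completely metrizable space, as that theorem requires.

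**Lemma 7.1.** *Let $X$ be a locally compact Hausdorff space. Suppose that every compact subset of $X$ lies in a compact polyhedron $Y\subseteq X$ with $\dim Y\le4$ and $H^4(Y;\mathbb Z)=0$. Then $\mathrm{Cu}(C_0(X))$ is almost unperforated.*

*Proof.* Let $a,b\in M_n(C_0(X))_+$ satisfy $\operatorname{rank}a(y)<\operatorname{rank}b(y)$ wherever $a(y)\ne0$, and let $\varepsilon>0$. It suffices to show $(a-\varepsilon)_+\precsim b$. Choose $Y$ containing $\{y:\|a(y)\|\ge\varepsilon\}$.

Let $E_y$ be the range of $\chi_{[\varepsilon,\infty)}(a(y))$, and let $F_y$ be the range of $b(y)$. Consider the open set
$$O=\{(y,r)\in Y\times M_n:\ r^*b(y)r+(\varepsilon-a(y))_+\text{ is invertible}\}.$$
Its fibre at $y$ consists of those $r$ for which $b(y)^{1/2}r$ is injective on $E_y$. This fibre is homotopy equivalent to the Stiefel manifold of isometries $E_y\to F_y$. It is therefore 3-connected outside
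$$G=\{y:E_y\ne0,\ \dim F_y=\dim E_y+1\}.$$

The function $\dim E_y$ is upper semicontinuous and $\dim F_y$ is lower semicontinuous. So $G$ is closed, and $E,F$ are vector bundles over $G$. Extend these two bundles to a polyhedral neighbourhood $Y'$ of $G$ in $Y$. As $\dim Y\le4$, the restriction $H^4(Y;\mathbb Z)\to H^4(Y';\mathbb Z)$ is onto, so $H^4(Y';\mathbb Z)=0$.

The bundle of isometries $E\to F$ has connected structure group and fibre $SU(m+1)$, where $m=\operatorname{rank}E\ge1$. This fibre is 2-connected with $\pi_3=\mathbb Z$. The only obstruction to a section thus lies in $H^4(Y';\mathbb Z)=0$. Hence $O$ has a section $r_0$ over $G$.

Over $G$, shrink the fibres of $O$ to open balls of a fixed small radius around $r_0(y)$. The resulting set is still open, and all its fibres are 3-connected. So it has a section $r$, which we extend to a bounded continuous function on $X$.

For some $t>0$ we have $r^*br+(\varepsilon-a)_+\ge t$ on $Y$. Putting $c=(a-\varepsilon)_+^{1/2}$, we get $tc^2\le cr^*brc$ on $X$. Hence $(a-\varepsilon)_+\precsim b$. ∎

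**Proof of Theorem C.** Let $p\in M_4(C(S^4))$ be the rank two projection of the quaternionic Hopf bundle, so that $c_2(p)$ generates $H^4(S^4;\mathbb Z)$. A complex bundle of rank at least three over $S^4$ has a trivial line summand. Therefore $4[1]\le3[p]$.

Let $X$ be the mapping telescope of a sequence $S^3\to S^3\to\cdots$ of piecewise linear maps of degree two. It is a locally compact, second countable 4-dimensional polyhedron, exhausted by compact polyhedra homotopy equivalent to $S^3$. By Lemma 7.1, $A=C_0(X)$ has almost unperforated Cuntz semigroup. Its quasitraces are traces, so it has strict comparison by traces [NR, Remark 3.7].

On the other hand,
$$H^4(X;\mathbb Z)=\operatorname{Ext}(\mathbb Z[\tfrac12],\mathbb Z)\ne0.$$
By Hopf's classification theorem, there is $\varphi:X\to S^4$ with $\varphi^*c_2(p)\ne0$. Let $q=p\circ\varphi\in M_4(C_b(X))=M_4(M(A))$. Then $4[1]\le3[q]$. The bundle of $q$ has nonzero Euler class, so it has no nowhere vanishing section. Hence $[1]\not\le[q]$. ∎

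**Corollary 7.2.** *Almost unperforation of the Cuntz semigroup does not pass to extensions, or even to unitizations.*

*Proof.* Lemma 7.1 applies to $\mathbb R^4$. In $\mathrm{Cu}(C(S^4))$ we have $4[1]\le3[p]$ but $[1]\not\le[p]$. ∎
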